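# Equivalence and Singularity of Free Fields in a Random Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Gaussian free field in an unobserved random potential can be distinguished with certainty from the ordinary free field. On the torus of dimension $d\in\{2,3\}$, let the potential be $\Delta X$, where $X$ is a fractional Gaussian field of regularity $\alpha>0$. For almost every fixed potential, the two fields have equivalent laws if and only if $\alpha>d/2$. After averaging over the potential, they have equivalent laws if and only if $\alpha>d/4$, and the same holds for any finite number of fields sharing one potential. For $\alpha\le d/4$, including the critical value, the averaged laws at distinct disorder strengths are mutually singular. In particular, the Anderson free field with white-noise potential is equivalent to the free field after averaging in two dimensions, and singular in three. Every almost sure property of the two-dimensional free field therefore holds for the Anderson field for almost every potential.

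## 1. Introduction

Absolute continuity is the usual way to carry results from one random field to another. For Gaussian fields the matter was settled by Feldman (1958) and Hájek (1958): two centered laws are equivalent when their precision forms differ by a Hilbert–Schmidt perturbation, and singular otherwise. Rough potentials fall on the singular side. The main example is the Anderson Hamiltonian $-\Delta+\xi$ with white noise $\xi$, constructed in dimension two by Allez and Chouk (2015) and in dimension three by Labbé (2019) and Gubinelli, Ugurcan and Zachhuber (2020). The Gaussian field with this precision operator, after a mass is added, is the *Anderson free field* (Bailleul, Dang and Mouzard, 2022). Its Cameron–Martin space is not $H^1$, so it is singular with respect to the free field. Its properties have accordingly been proved directly, through Green function estimates (Eulry, Mouzard and Robert, 2024) or through a coupling with the free field (Barashkov, De Vecchi and Zachhuber, 2023).

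These results treat the potential as given, and the event that separates the two laws depends on it. They leave open whether *the field alone reveals that a potential is present*. In other words, is the *annealed* law, obtained by averaging over the potential, still singular? The Feldman–Hájek theorem cannot decide this, because a mixture of laws that are each singular to a reference law may be equivalent to it.

We answer the question for the potentials $\xi=\Delta X$, where $X$ is a fractional Gaussian field of regularity $\alpha$ on the torus of dimension $d\in\{2,3\}$. White noise corresponds to $\alpha=2-d/2$. The comparison with the free field is as follows.

| Regularity | Fixed potential | Annealed law | White noise |
|---|---|---|---|
| $\alpha>d/2$ | equivalent | equivalent | |
| $d/4<\alpha\le d/2$ | singular | equivalent | $d=2$ |
| $0<\alpha\le d/4$ | singular | singular | $d=3$ |

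Our first result is annealed equivalence for $\alpha>d/4$ (Theorem 1). Up to equivalence, the precision form can be taken to be
$$
\int|\nabla\phi-\phi\nabla X|^2+\phi^2 ,\tag{1}
$$
which is quadratic in $X$ and positive for every $X$. We turn the disorder on along a heat flow and bound the speed of the annealed law in total variation. The bound involves the Hilbert–Schmidt norm of the Fisher information, which can be finite when its trace is infinite, and a drift term whose divergent parts cancel.

Our second result is singularity for $\alpha\le d/4$ (Theorem 2). The potential makes the small-scale variance of the field depend on position, and an empirical kurtosis measures this dependence. At $\alpha=d/4$ the test must combine many scales.

The gain from averaging is classical for random translations. Random signs change the relevant summability condition on a shift from $\ell^2$ to $\ell^4$ (Okazaki and Sato, 1994). Brownian motion plus an independent fractional Brownian motion of index greater than $3/4$ is equivalent to Brownian motion (Cheridito, 2001). General random shifts correspond to multiplicative chaos (Sato and Tamashiro, 1994; Shamov, 2016). The continuum directed polymer is singular for a fixed environment and has Wiener measure as its average (Alberts, Khanin and Quastel, 2014).

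For random covariances the closest results are finite-dimensional. Cai and Ma (2013) bound the second moment of a mixture likelihood. Hansen, Ploberger and Tong (2026) prove contiguity along a precision path that is quadratic in a Gaussian matrix and always positive, so that the prior needs no truncation; (1) serves the same purpose here. Both papers perturb the covariance by a matrix of small operator norm. In our setting the perturbation is unbounded when $\alpha\le1$.

The threshold also has a counterpart in constructive field theory, since formally integrating out a Gaussian potential produces an attractive quartic interaction. The $\Phi^4_3$ measure is singular (Barashkov and Gubinelli, 2021), and related thresholds appear in Bringmann (2022) and Hairer, Kusuoka and Nagoji (2024). Separating laws by a polynomial statistic at small scales is familiar from those works, although they concern different measures.

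Section 2 defines the fields and treats a fixed potential. Sections 3 and 4 give the equivalence and singularity theorems with the main steps of their proofs. Section 5 states the limits of the results, and Section 6 concludes. The appendices contain the remaining proofs.

## 2. Random potentials and their free fields

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\in\{2,3\}$, and let $(e_k)_{k\in\mathbb Z^d}$ be the real orthonormal basis of sines and cosines. Write $H^s$ and $C^s$ for the Sobolev and Hölder–Besov spaces, and put $\langle k\rangle=(1+|k|^2)^{1/2}$. Schatten norms are denoted by $\|\cdot\|_{S_p}$, so that $S_2$ is the Hilbert–Schmidt class. Total variation distance is the supremum over events.

For $\alpha,\lambda>0$ and independent standard normal variables $g_k$, set
$$
X=\sum_{k\ne0}\sigma_kg_ke_k,\qquad \sigma_k=\lambda|2\pi k|^{-d/2-\alpha},\qquad \xi=\Delta X .\tag{2}
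$$
Almost surely, $X\in C^s$ for every $s<\alpha$, and $X\notin H^\alpha$. When $\alpha=2-d/2$, the potential $\xi$ is white noise of strength $\lambda$ with its spatial mean removed.

### 2.1 Environments and the quadratic model

An *environment* is a pair $(Y,V)$ such that $Y$ is continuous, $V=V_0+\operatorname{div}\mathbf V$ with $V_0$ and $\mathbf V$ bounded, and the form
$$
\mathcal E_{Y,V}(v)=\int e^{2Y}|\nabla v|^2+\langle V,v^2\rangle\tag{3}
$$
is coercive on $H^1$. Let $\mathcal L:H^1\to H^{-1}$ be the associated isomorphism. The free field in this environment is the centered Gaussian field with
$$
\operatorname{cov}\{\phi(f),\phi(f')\}=\langle e^Yf,\mathcal L^{-1}(e^Yf')\rangle,\qquad f,f'\in L^2 .\tag{4}
$$
We denote by $P_{Y,V}$ the law of its Fourier coefficients. Its Cameron–Martin space is $e^YH^1$, and the squared norm of $e^Yv$ is $\mathcal E_{Y,V}(v)$.

The *quadratic model* is $P_Y=P_{Y,e^{2Y}}$. For smooth $Y$, its precision form is (1) with $Y$ in place of $X$, and its precision operator is $-\Delta+\Delta Y+|\nabla Y|^2+1$. The ordinary free field is $\gamma=P_0$, with covariance $(1-\Delta)^{-1}$.

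Renormalized operators differ from the quadratic model by terms of lower order. We allow these terms to depend on $X$ in any measurable way.

**Assumption 1** (Lower-order terms). The random pair $(X+R,V)$ is almost surely an environment. Moreover:

(a) if $\alpha>d/4$, then $R\in C^\beta$ and $V\in H^{\beta-2}$ for some $\beta>d/2$;

(b) if $\alpha\le d/4$, then $R\in C^\beta$ for some $\beta>\alpha$.

The quadratic model $P_X$ satisfies this assumption for every $\alpha>0$. The annealed law of $n$ fields sharing one potential is
$$
\mu_n=\mathbb E\,P_{X+R,V}^{\otimes n}.
$$

### 2.2 The Anderson Hamiltonian

The renormalized Anderson Hamiltonian $\mathsf H$ is the limit of $-\Delta+\xi_\epsilon+c_\epsilon$, where $\xi_\epsilon=\Delta X_\epsilon$ is a mollification and $c_\epsilon$ is deterministic. Let $m$ be any real random variable for which $\mathsf H+m$ has strictly positive spectrum. The Anderson free field has covariance $(\mathsf H+m)^{-1}$. The spatial mean of a white noise can be absorbed into $m$.

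For $\alpha>2/3$, take $c_\epsilon=\mathbb E|\nabla X_\epsilon(0)|^2$. The exponential transform of Hairer and Labbé (2015) puts $\mathsf H+m$ in the form (3), with
$$
R=0,\qquad V=e^{2X}\big(m-{:}|\nabla X|^2{:}\big).\tag{5}
$$
Appendix A verifies Assumption 1 in this range. The range includes white noise in dimension two, and both sides of the threshold $3/4$ in dimension three.

For white noise in dimension three, where $\alpha=1/2$, we use the construction of Mouzard and Ouhabaz (2023); see also Matsuda and van Zuijlen (2022). It provides a function $R$, lying in $C^\beta$ for all $\beta<1$, and a distribution $V\in C^s$ with $s>-1$. The form of $\mathsf H+m$ has domain $e^{X+R}H^1$ and takes the value $\mathcal E_{X+R,V}(v)$ at $e^{X+R}v$. Thus Assumption 1(b) holds.

### 2.3 A fixed potential

We use the Feldman–Hájek theorem in the following form (Bogachev, 1998). Two centered Gaussian measures are equivalent if they have the same Cameron–Martin space and their inner products on it differ by a Hilbert–Schmidt form. In every other case they are mutually singular.

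**Lemma 1.** *For every $\beta>d/2$, the Hilbert–Schmidt norm of the form $(v,w)\mapsto\langle V,vw\rangle$ on $H^1$ lies between $c\|V\|_{H^{d/2-2}}$ and $C_\beta\|V\|_{H^{\beta-2}}$.*

**Lemma 2.** *Let $Y\in C^r$ with $r>d/2-1$. Let $R\in C^\beta$ and $V\in H^{\beta-2}$ with $\beta>d/2$. If $(Y+R,V)$ is an environment, then $P_{Y+R,V}\sim P_Y$. In particular, $P_{Y+h}\sim P_Y$ for every smooth $h$.*

**Proposition 1.** *Under Assumption 1, $P_{X+R,V}$ is almost surely equivalent to $\gamma$ if $\alpha>d/2$, and almost surely singular to $\gamma$ if $\alpha\le d/2$.*

## 3. The annealed law and equivalence

**Theorem 1** (Annealed equivalence). *Suppose Assumption 1 holds, $\alpha>d/4$, and $n\ge1$.*

(i) *The laws $\mu_n$ and $\gamma^{\otimes n}$ are equivalent.*

(ii) *Let $B$ be a fixed measurable set. If $\gamma^{\otimes n}(B)=0$, then $P_{X+R,V}^{\otimes n}(B)=0$ almost surely. If $\gamma^{\otimes n}(B)>0$, then $P_{X+R,V}^{\otimes n}(B)>0$ almost surely.*

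(iii) *In the quadratic model with $\lambda\le1$, we have $\|\mu_n-\gamma^{\otimes n}\|_{\rm TV}\le C_{d,\alpha}\,n\lambda^2$.*

By (ii), equivalence survives conditioning the disorder on any event of positive probability. One may, for example, fix a deterministic mass and condition on positivity of $\mathsf H+m$, provided that event has positive probability.

### 3.1 A smoothing inequality

Let $\Pi_\theta$, $\theta\in\mathbb R^\ell$, be centered Gaussian measures with a common Cameron–Martin space $\mathcal H$ and inner products $Q_\theta$. Suppose that $Q_\theta$ is a polynomial of degree at most two in $\theta$, and that its nonconstant coefficients are Hilbert–Schmidt forms. With $\mathbf e_j$ the coordinate vectors, define self-adjoint operators $A_j$ and $D_j$ on $(\mathcal H,Q_\theta)$ by
$$
Q_{\theta+t\mathbf e_j}(v,v)=Q_\theta\big(v,(I+tA_j+t^2D_j)v\big),
$$
and put
$$
F(\theta)=\big(\operatorname{tr}A_jA_k\big)_{j,k\le \ell},\qquad S(\theta)=\sum_j(A_j^2-D_j).
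$$
The matrix $F/2$ is the Fisher information. The operator $S$ is the relative drift of the covariance when $\theta$ follows a Brownian motion.

**Proposition 2.** *If $g\sim N(0,I_\ell)$, then*
$$
\big\|\mathbb E\,\Pi_g^{\otimes n}-\Pi_0^{\otimes n}\big\|_{\rm TV}
\le\frac n2\int_0^1\mathbb E\Big[\|F(\sqrt t\,g)\|_{S_2}+\|S(\sqrt t\,g)\|_{S_2}\Big]dt .\tag{6}
$$

The proof is a Gaussian interpolation. Each quantity in (6) is computed in the current environment, so no comparison with the Cameron–Martin norm of the free field is required.

### 3.2 Reduction to three convergent series

Let $\alpha>d/4$. For $p\in(d,4)$, define $u\in(1,2)$ by $1/u=3/2-2/p$. For $\Lambda\subset\mathbb Z^d\setminus\{0\}$, set
$$
\eta(\Lambda)=\Big(\sum_{k\in\Lambda}\sigma_k^4|k|^{2p}\Big)^{1/2}
+\sum_{k\in\Lambda}\sigma_k^2|k|^{p/2}
+\Big(\sum_{k\in\Lambda}(\sigma_k^2|k|^2)^u\Big)^{1/u}.\tag{7}
$$
The three series converge over the whole lattice when, respectively,
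$$
4\alpha>2p-d,\qquad 4\alpha>p,\qquad 4\alpha>d+4-4d/p .
$$
At $p=d$, each condition reads $4\alpha>d$. Fix $p>d$ so close to $d$ that all three hold and $p/2-1<\min(1,\alpha)$. Then fix $r$ with $p/2-1<r<\min(1,\alpha)$.

**Lemma 3.** *Let $Y\in C^r$ and let $\Lambda$ be finite. The family $\Pi_\theta=P_{Y_\theta}$, where $Y_\theta=Y+\sum_{k\in\Lambda}\theta_k\sigma_ke_k$, satisfies the hypotheses of Proposition 2, and*
$$
\|F(\theta)\|_{S_2}+\|S(\theta)\|_{S_2}\le C\exp\{C\|Y_\theta\|_{C^r}\}\,\eta(\Lambda),
$$
*where $C$ depends only on $d$, $p$ and $r$.*

Theorem 1 follows in three steps.

*Step 1: remove the cutoff.* Write $X_\Lambda=\sum_{k\in\Lambda}\sigma_kg_ke_k$. This is a conditional expectation of $X$. Jensen's inequality and Fernique's theorem therefore give
$$
\mathbb Ee^{C\|X_\Lambda\|_{C^r}}\le\mathbb Ee^{C\|X\|_{C^r}}<\infty .
$$
For finite $\Lambda$ and deterministic $Y\in C^r$, Proposition 2 and Lemma 3 yield
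$$
\big\|\mathbb EP_{Y+X_\Lambda}^{\otimes n}-P_Y^{\otimes n}\big\|_{\rm TV}
\le Cn\,\eta(\Lambda)\,e^{C\|Y\|_{C^r}}\,\mathbb Ee^{C\|X\|_{C^r}} .\tag{8}
$$
For infinite $\Lambda$, take finite sets $\Lambda_j\uparrow\Lambda$. By the Itô–Nisio theorem, $X_{\Lambda_j}\to X_\Lambda$ uniformly, almost surely. By (4), the covariance of the quadratic model is continuous under uniform convergence of $Y$. The mixtures therefore converge weakly on $(\mathbb R^{\mathbb Z^d})^n$. Total variation is lower semicontinuous, so (8) holds for every $\Lambda$. Taking $Y=0$ proves (iii), because $\eta$ is proportional to $\lambda^2$.

*Step 2: null sets remain null.* Split $X=X^{\le M}+X^{>M}$ according to $|k|$. Put $\eta_M=\eta(\{|k|>M\})$, which tends to zero. By Lemma 2, almost surely
$$
P_{X+R,V}\sim P_X\sim P_{X^{>M}},\qquad P_{X^{\le M}}\sim\gamma .\tag{9}
$$
Suppose $\gamma^{\otimes n}(B)=0$. Then $P_{X^{\le M}}^{\otimes n}(B)=0$. Apply (8) conditionally on $Y=X^{\le M}$ and take expectations. This gives $\mathbb EP_X^{\otimes n}(B)\le C'n\eta_M$, with $C'$ independent of $M$. Hence $P_X^{\otimes n}(B)=0$ almost surely.

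*Step 3: positive sets remain positive.* By (9), the event $\{P_X^{\otimes n}(B)=0\}$ agrees almost surely with a tail event of $(g_k)$. Its probability is therefore zero or one. If it is one, then $\mathbb EP_{X^{>M}}^{\otimes n}(B)=0$ for every $M$, and (8) with $Y=0$ gives $\gamma^{\otimes n}(B)\le C'n\eta_M\to0$. Together with (9), this proves (ii). Part (i) follows by integration. ∎

## 4. The kurtosis statistic and singularity

Let $\alpha\le d/4$. Fix a smooth radial function $b$, supported in the ball of radius $1/4$, with $\int|\nabla b|^2=1$. For an integer $N\ge1$, define on the torus
$$
b_x(y)=N^{d/2-1}b\big(N(y-x)\big),\qquad f_x=-\Delta b_x,\qquad \phi_N(x)=\phi(f_x).
$$
The statistic
$$
T_N=N^{2\alpha}\Big\{\int\phi_N^4-3\Big(\int\phi_N^2\Big)^2\Big\}\tag{10}
$$
is a function of the field alone. With $\chi(z)=\int b(y)^2e^{-2\pi iz\cdot y}dy$, put
$$
\Gamma(z)=|2\pi z|^{4-d-2\alpha}\chi(z)^2,\qquad\kappa=\int_{\mathbb R^d}\Gamma(z)\,dz\in(0,\infty).
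$$
In this section we also allow $\lambda=0$. The free field is the case $\lambda=0$, $R=0$, $V=1$.

**Theorem 2** (Annealed singularity). *Suppose Assumption 1 holds and $\alpha\le d/4$.*

(i) *If $\alpha<d/4$, then $T_N\to3\kappa\lambda^2$ in $\mu_1$-probability.*

(ii) *Any two annealed laws with this value of $\alpha$ and distinct strengths $\lambda,\lambda'\ge0$ are mutually singular. In particular, $\mu_n\perp\gamma^{\otimes n}$ for all $\lambda>0$ and $n\ge1$.*

**Corollary 1** (White noise). *The annealed Anderson free field with white-noise potential of any strength $\lambda>0$ is equivalent to the free field on $\mathbb T^2$ and singular to it on $\mathbb T^3$. On $\mathbb T^2$, each event of free-field probability one has probability one under the Anderson field for almost every potential. On $\mathbb T^3$, the strength can be estimated consistently from one field.*

The corollary combines Section 2.2 with Theorem 1 at $(d,\alpha)=(2,1)$ and Theorem 2 at $(d,\alpha)=(3,1/2)$.

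### 4.1 Why a first-order expansion suffices

Condition on the environment. Write
$$
\rho(x,y)=\operatorname{cov}\{\phi_N(x),\phi_N(y)\},\qquad s(x)=\rho(x,x),\qquad \bar s=\int s .
$$
With Wick powers taken under the conditional law, we have the exact identity
$$
N^{-2\alpha}T_N=3\int(s-\bar s)^2+\int{:}\phi_N^4{:}+6\int(s-\bar s)\,{:}\phi_N^2{:}-3\Big(\int{:}\phi_N^2{:}\Big)^2 .\tag{11}
$$
The signal is the first term. Since it is a square, its leading order is determined by the part of $s$ that is linear in the potential.

**Lemma 4.** *Put $\varepsilon=N^{-3\alpha/4}$. For almost every environment there is a finite $K$ such that, for all $N$,*
$$
\sup_x|s(x)-1|\le K\varepsilon,\qquad\sup_{|x-y|>1/N}|\rho(x,y)|\le K\varepsilon^2 .
$$
*Moreover, uniformly in $x$,*
$$
s(x)=1-\langle\xi,b_x^2\rangle+o(N^{-\alpha}).
$$

The signal in (11) is thus of order $N^{-2\alpha}$, while the main noise term is of order $N^{-d/2}$. The two orders agree at $\alpha=d/4$. There the normalized noise still converges weakly to zero, and convex combinations over scales remove it. Appendix C gives the details.

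## 5. Scope of the results

For the quadratic model, the classification is complete for every $\alpha>0$. For the renormalized Anderson Hamiltonian, Assumption 1 is verified here when $\alpha>2/3$, and is taken from the cited construction for three-dimensional white noise. For other exponents, the theorems apply to any construction that satisfies Assumption 1; we do not supply such a construction.

In Theorem 1(ii), the exceptional set of potentials depends on $B$. Proposition 1 shows that this is unavoidable when $\alpha\le d/2$. The transfer therefore covers properties stated in terms of the field alone, but not properties that also refer to the potential. We make no claim about moments of the density $d\mu_n/d\gamma^{\otimes n}$ beyond the first.

## 6. Discussion

A heuristic count explains the two thresholds. At scale $1/N$ there are about $N^d$ cells, and the potential changes the variance in each by a relative amount $N^{-\alpha}$. An observer who knows the potential collects information of order $N^{d-2\alpha}$. An observer who does not know it sees only the squares of these changes, and collects $N^{d-4\alpha}$. Theorems 1 and 2 show that this count gives the exact answer, even where the potential changes the Cameron–Martin space.

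In dimension two, almost sure statements about the free field on the torus now pass to the Anderson field without further estimates. This includes statements about thick points, or about multiplicative chaos with the free-field normalization. It remains to identify the annealed density and its tail.

## Appendix A. Proofs for Section 2

**Proof of Lemma 1.** In the basis $\langle k\rangle^{-1}e^{2\pi ik\cdot x}$, the form has entries $\widehat V(k-l)/(\langle k\rangle\langle l\rangle)$. Its squared Hilbert–Schmidt norm is therefore comparable to
$$
\sum_j\varpi(j)|\widehat V(j)|^2,\qquad\varpi(j)=\sum_k\langle k\rangle^{-2}\langle j-k\rangle^{-2}.
$$
Split the inner sum into the regions $|k|\le|j|/2$, $|j-k|\le|j|/2$, and the rest. For $d\in\{2,3\}$ this gives
$$
c\langle j\rangle^{d-4}\le\varpi(j)\le C\langle j\rangle^{d-4}\log(1+\langle j\rangle).\qquad∎
$$

**Proof of Lemma 2.** Decrease $\beta$, keeping $\beta>d/2$, so that $\beta<\min(2,r+1)$. Since $R\in C^1$, both measures have Cameron–Martin space $e^YH^1$. At $e^Yv$, the form of $P_{Y+R,V}$ equals
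$$
\mathcal E_{Y+R,V}(e^{-R}v)=\int e^{2Y}|\nabla v|^2+\langle\widetilde V,v^2\rangle,
$$
where
$$
\widetilde V=\operatorname{div}(e^{2Y}\nabla R)+e^{2Y}|\nabla R|^2+e^{-2R}V .
$$
We have $e^{2Y}\nabla R\in C^{\beta-1}$, and multiplication by $e^{-2R}$ preserves $H^{\beta-2}$. Hence $\widetilde V-e^{2Y}\in H^{\beta'-2}$ for $d/2<\beta'<\beta$. Lemma 1 and the Feldman–Hájek theorem give the claim. ∎

**Proof of Proposition 1.** If $\alpha>d/2$, apply Lemma 2 with $Y=0$ and with $X+R$ in place of $R$. If $\alpha\le d/4$, the claim follows from Theorem 2, whose proof does not use this proposition.

In the remaining range, Lemma 2 reduces the claim to $P_X$. Equivalence of $P_X$ and $\gamma$ requires $e^X\in H^1$, and hence $X\in H^1$. This fails almost surely when $\alpha\le1$.

Finally, let $d=3$ and $1<\alpha\le3/2$. Then $X\in C^1$, and the two forms differ by the potential $\Delta X+|\nabla X|^2$. By Lemma 1, equivalence requires $\Delta X\in H^{-1/2}$. This fails because $X\notin H^{3/2}$. ∎

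**Verification of (5).** Integration by parts shows that the form of $-\Delta+\xi_\epsilon+c_\epsilon+m$ at $e^{X_\epsilon}v$ is
$$
\int e^{2X_\epsilon}|\nabla v|^2+\int e^{2X_\epsilon}(m-Z_\epsilon)v^2,\qquad Z_\epsilon=|\nabla X_\epsilon|^2-c_\epsilon .
$$
Fix $2/3<\alpha_0<\min(\alpha,1)$. The field $Z_\epsilon$ is stationary and lies in the second Wiener chaos. By Wick's formula,
$$
\mathbb E|\widehat Z_\epsilon(j)|^2\le C\sum_k\langle k\rangle^{2-d-2\alpha_0}\langle j-k\rangle^{2-d-2\alpha_0}\le C\langle j\rangle^{4-d-4\alpha_0}.
$$
A stationary field in a fixed chaos whose Fourier variances are $O(\langle j\rangle^{-d-2t})$ has bounded moments in $C^s$ for every $s<t$ (Mourrat, Weber and Xu, 2017). Applying this criterion also to differences, we find that $Z_\epsilon$ converges in probability in $C^s$ for every $s<2\alpha_0-2$. Its limit is ${:}|\nabla X|^2{:}$.

Since $\alpha_0+(2\alpha_0-2)>0$, multiplication by $e^{2X_\epsilon}\in C^{\alpha_0}$ is continuous for $s$ close to $2\alpha_0-2$. The forms therefore converge to (3) with the coefficients (5), and $V\in C^{\beta-2}$ for every $\beta<2\min(\alpha,1)$. If $\alpha>d/4$, this gives $V\in H^{\beta-2}$ for some $\beta>d/2$.

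Every $V\in C^s$ with $s>-1$ has the representation required of an environment: take $V_0=(1-\Delta)^{-1}V$ and $\mathbf V=-\nabla V_0$. It follows that $|\langle V,v^2\rangle|\le K\|v\|_{L^2}\|v\|_{H^1}$. Together with strict positivity of $\mathsf H+m$ in $L^2$, this gives coercivity on $H^1$. The last argument also applies to three-dimensional white noise. ∎

## Appendix B. Proofs for Section 3

### B.1 Proof of Proposition 2

Fix $\theta$, and let $I_2$ and $I_4$ denote multiple Wiener integrals under $\Pi_\theta$. If the inner product is changed from $I$ to $I+W$, with $W$ Hilbert–Schmidt, the new measure has density
$$
\det{}_2(I+W)^{1/2}\exp\{-I_2(W)/2\}.\tag{B.1}
$$
Here $\det_2(I+W)=\prod_i(1+w_i)e^{-w_i}$, the product running over the eigenvalues of $W$. The formula follows by diagonalizing $W$.

In our family, $W$ is a polynomial in the increment of $\theta$, with finitely many Hilbert–Schmidt coefficients and no constant term. Second-chaos variables have exponential moments near zero, so (B.1) may be differentiated under the integral. Thus $\Phi(\theta)=\Pi_\theta^{\otimes n}(B)$ is smooth for every event $B$.

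Take $W=tA_j+t^2D_j$. The second derivative of (B.1) at $t=0$ is
$$
\tfrac14I_2(A_j)^2-\tfrac12\|A_j\|_{S_2}^2-I_2(D_j)=\tfrac14I_4(A_j\otimes A_j)+I_2(A_j^2-D_j),
$$
by the product formula $I_2(A)^2=I_4(A\otimes A)+4I_2(A^2)+2\|A\|_{S_2}^2$. The sum over $j$ has mean zero. Symmetrization does not increase the norm of a tensor, so the variance of the sum is at most
$$
\frac{24}{16}\Big\|\sum_jA_j\otimes A_j\Big\|^2+2\|S\|_{S_2}^2=\frac32\|F\|_{S_2}^2+2\|S\|_{S_2}^2 .
$$
For $n$ copies, each operator is replaced by its $n$-fold direct sum. The two terms are then multiplied by $n^2$ and $n$, respectively. An indicator has standard deviation at most $1/2$, so the Cauchy–Schwarz inequality gives
$$
|\Delta\Phi(\theta)|\le n\big(\|F(\theta)\|_{S_2}+\|S(\theta)\|_{S_2}\big).
$$
Apply Itô's formula to $\Phi$ along a Brownian motion, stopped on leaving a large ball. Since $\Phi$ is bounded, letting the radius grow yields
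$$
|\mathbb E\Phi(g)-\Phi(0)|\le\frac12\int_0^1\mathbb E|\Delta\Phi(\sqrt t\,g)|\,dt .
$$
Taking the supremum over $B$ proves (6). ∎

### B.2 Proof of Lemma 3

Replacing $Y$ by $Y_\theta$, we may take $\theta=0$. Put $a=e^{2Y}$, and write $K$ for any constant of the form $Ce^{C\|Y\|_{C^r}}$.

Identify $e^Yv$ with $v$. The Cameron–Martin space becomes $\mathcal H=H^1$, with squared norm $\int a(|\nabla v|^2+v^2)$. Let $\mathcal K=L^2(a\,dx;\mathbb R^{d+1})$. For smooth $h$, define two maps from $\mathcal H$ to $\mathcal K$:
$$
Jv=(\nabla v,v),\qquad B_hv=(v\nabla h,0).
$$
The map $J$ is an isometry. The form of $P_{Y+h}$ at $e^Yv$ is $\|(J-B_h)v\|_{\mathcal K}^2$. In the direction $h$ we therefore have
$$
A_h=-(L_h+L_h^*),\qquad D_h=B_h^*B_h,\qquad\text{where }L_h=J^*B_h .
$$
The operator $A_h$ represents the potential $\operatorname{div}(a\nabla h)$, and is shown below to be Hilbert–Schmidt. The quadratic coefficients represent bounded potentials $a\nabla h\cdot\nabla h'$, and are Hilbert–Schmidt by Lemma 1. Thus Proposition 2 applies.

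*Step 1: the information matrix.* Multiplication by $a\in C^r$ is bounded on $H^{p/2-1}$, because $0<p/2-1<r$. Lemma 1 with $\beta=p/2$ gives
$$
\|A_h\|_{S_2}\le K\|a\nabla h\|_{H^{p/2-1}}\le K\|h\|_{H^{p/2}} .
$$
Applying this to $h=\sum_kt_k\sigma_ke_k$ shows that
$$
0\preceq F\preceq K\operatorname{diag}(\sigma_k^2|k|^p).
$$
The Hilbert–Schmidt norm is monotone on nonnegative operators. Hence $\|F\|_{S_2}$ is at most $K$ times the first term of (7).

*Step 2: cancellation in the drift.* Put $G_h=(I-JJ^*)B_h$. Since $JJ^*$ is an orthogonal projection, $B_h^*B_h-L_h^*L_h=G_h^*G_h$. Therefore
$$
A_h^2-D_h=L_h^2+(L_h^*)^2+L_hL_h^*-G_h^*G_h .\tag{B.2}
$$
Let $M$ and $\widetilde M$ be multiplication by $h$ on $\mathcal H$ and on $\mathcal K$. The product rule gives
$$
B_h=JM-\widetilde MJ,\qquad B_hM=\widetilde MB_h .
$$
It follows that $L_h=M-J^*\widetilde MJ$, and then
$$
G_h=-(I-JJ^*)\widetilde MJ,\qquad L_h^2=J^*\widetilde MB_h-L_hJ^*\widetilde MJ .\tag{B.3}
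$$

Now take $h=e_k$, so that $\|\widetilde M\|\le\sqrt2$. The embedding $H^1\to L^2$ belongs to $S_p$, because $p>d$. Hence $B_h$, $L_h$ and $G_h$ have $S_p$ norm at most $K|k|$.

By (B.3), $\|G_h\|\le\sqrt2$. Since $p<4$,
$$
\|G_h^*G_h\|_{S_2}=\|G_h\|_{S_4}^2\le\big(\|G_h\|_{S_p}^p\|G_h\|^{4-p}\big)^{1/2}\le K|k|^{p/2}.
$$
Also by (B.3), $\|L_h^2\|_{S_p}\le K|k|$. Hölder's inequality gives $\|L_h^2\|_{S_{p/2}}\le K|k|^2$. Interpolating between $p/2$ and $p$,
$$
\|L_h^2\|_{S_2}\le\|L_h^2\|_{S_{p/2}}^{p/2-1}\,\|L_h^2\|_{S_p}^{2-p/2}\le K|k|^{p/2}.
$$
After summation with weights $\sigma_k^2$, all terms of (B.2) except $L_hL_h^*$ contribute at most $K$ times the second term of (7).

*Step 3: the remaining term.* We have
$$
\sum_{k\in\Lambda}\sigma_k^2L_{e_k}L_{e_k}^*=J^*\mathcal BJ,\qquad\mathcal B=\sum_{k\in\Lambda}\sigma_k^2B_{e_k}B_{e_k}^* .
$$
For $w=(\mathbf w,w_0)\in\mathcal K$, duality gives
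$$
\|B_{e_k}^*w\|_{\mathcal H}^2\le K\|a\mathbf w\cdot\nabla e_k\|_{H^{-1}}^2
\le K|k|^2\sum_j|\widehat{a\mathbf w}(j)|^2\big(\langle j+k\rangle^{-2}+\langle j-k\rangle^{-2}\big).
$$
Thus $0\preceq\mathcal B\preceq KU^*\mathcal QU$. Here $Uw=a\mathbf w$ maps $\mathcal K$ to $L^2(\mathbb T^d;\mathbb R^d)$ with norm at most $K$, and $\mathcal Q$ is the Fourier multiplier with symbol
$$
q(j)=\sum_{k\in\Lambda}\sigma_k^2|k|^2\big(\langle j+k\rangle^{-2}+\langle j-k\rangle^{-2}\big).
$$
Consequently $\|J^*\mathcal BJ\|_{S_2}\le K\|q\|_{\ell^2}$. We have $\langle\cdot\rangle^{-2}\in\ell^{p/2}$ and $1/u+2/p=3/2$. Young's inequality therefore bounds $\|q\|_{\ell^2}$ by a constant times the third term of (7). ∎

## Appendix C. Proofs for Section 4

Throughout, $Y=X+R$ and $\psi=e^Y$. The constant $K$, and the constants implicit in $O(\cdot)$, may depend on the environment but not on $N$ or $x$.

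### C.1 Proof of Lemma 4

On the support of $b_x$, write $\psi=\psi(x)(1+h)$. Since $Y\in C^{7\alpha/8}$, we have $|h|\le KN^{-7\alpha/8}$ there. Freeze the coefficient by setting $w_x=b_x/\psi(x)$. The residual is
$$
r_x=\psi f_x-\mathcal Lw_x=\psi(x)\big[hf_x+\operatorname{div}\{(2h+h^2)\nabla b_x\}\big]-Vw_x .
$$
It is supported in the support of $b_x$.

Choose $q=6/5$ if $d=3$. If $d=2$, choose $q>1$ with $2-2/q\le\alpha/8$. Then $L^q\subset H^{-1}$, and scaling gives
$$
\|f_x\|_{L^q}\le CN^{\alpha/8},\qquad\|\nabla b_x\|_{L^q}\le CN^{\alpha/8-1},\qquad\|b_x\|_{L^2}\le CN^{-1}.
$$
The representation $V=V_0+\operatorname{div}\mathbf V$ implies
$$
\|Vb_x\|_{H^{-1}}\le K\big(\|b_x\|_{L^2}+\|\nabla b_x\|_{L^q}\big),\qquad|\langle V,b_x^2\rangle|\le KN^{-1}.
$$
These bounds and $\|\nabla b_x\|_{L^2}=1$ yield $\|r_x\|_{H^{-1}}\le K\varepsilon$.

By (4),
$$
\rho(x,y)=\langle\mathcal Lw_x,w_y\rangle+\langle r_x,w_y\rangle+\langle r_y,w_x\rangle+\langle r_x,\mathcal L^{-1}r_y\rangle .
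$$
The last term is $O(\varepsilon^2)$. If $|x-y|>1/N$, the other three vanish because the supports are disjoint. This proves the bound on $\rho$.

For $x=y$, the same identity gives
$$
\begin{aligned}
s(x)&=2\int(1+h)f_xb_x-\int(1+h)^2|\nabla b_x|^2+O(\varepsilon^2+N^{-1})\\
&=1-\int h\,\Delta(b_x^2)+O(\varepsilon^2+N^{-1}).
\end{aligned}
$$
The function $\Delta(b_x^2)$ has integral zero, and its $L^1$ norm does not depend on $N$. In particular, $|s-1|\le K\varepsilon$.

Finally, we may assume $\alpha<\beta<1$ in Assumption 1(b). On the support of $b_x$,
$$
h=X-X(x)+O(\varepsilon^2+N^{-\beta}).
$$
Each of $\varepsilon^2$, $N^{-\beta}$ and $N^{-1}$ is $o(N^{-\alpha})$, and $\int X\Delta(b_x^2)=\langle\xi,b_x^2\rangle$. This proves the expansion. ∎

### C.2 Proof of Theorem 2

We work under the joint law of the environment and the field. Write $\mathrm E_*$ for conditional expectation given the environment.

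*Step 1: the signal.* The function $x\mapsto\langle\xi,b_x^2\rangle$ has integral zero. By Parseval's identity,
$$
N^{2\alpha}\int\langle\xi,b_x^2\rangle^2dx=\lambda^2N^{-d}\sum_{k\ne0}\Gamma(k/N)\,g_k^2 .
$$
The function $\Gamma$ decays rapidly, and is $O(|z|^{-1/2})$ at the origin. By convergence of Riemann sums, the right side has mean tending to $\kappa\lambda^2$ and variance $O(N^{-d})$. Lemma 4 now gives
$$
N^{2\alpha}\int(s-\bar s)^2\to\kappa\lambda^2\quad\text{in probability}.
$$

*Step 2: the noise.* By Lemma 4, $\rho$ is bounded. Since $d\ge4\alpha$, the same lemma gives
$$
\iint\rho^2\le K(N^{-d}+\varepsilon^4)\le KN^{-3\alpha},\qquad\iint\rho^4\le K(N^{-d}+N^{-6\alpha}).
$$
By Wick's formula,
$$
\mathrm E_*\Big(\int{:}\phi_N^2{:}\Big)^2\le KN^{-3\alpha},\qquad
\mathrm E_*\Big(\int(s-\bar s)\,{:}\phi_N^2{:}\Big)^2\le KN^{-9\alpha/2}.
$$
The last two terms of (11) are therefore $o(N^{-2\alpha})$ in probability. With $U_N=N^{2\alpha}\int{:}\phi_N^4{:}$, we obtain
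$$
T_N=3\kappa\lambda^2+U_N+o_P(1),\qquad\mathrm E_*U_N^2\le K(N^{4\alpha-d}+N^{-2\alpha}).\tag{C.1}
$$
This proves (i).

*Step 3: weak convergence of the noise.* Let $\alpha\le d/4$ and fix the environment. By (4), the map $\phi(f)\mapsto\psi f$ identifies the first chaos with $H^{-1}$, equipped with the inner product given by $\mathcal L^{-1}$. For smooth $w$, let $Z_w$ be the variable corresponding to $\mathcal Lw$. These variables form a dense subspace of the first chaos. By polarization, the variables ${:}Z_w^4{:}$ span a dense subspace of the fourth chaos.

Since $\int f_x=0$ and $\|f_x\|_{L^1}\le C$,
$$
|\mathrm E_*\phi_N(x)Z_w|=\Big|\int f_x\{\psi w-\psi(x)w(x)\}\Big|\le K_w\varepsilon .
$$
Hence
$$
|\mathrm E_*(U_N\,{:}Z_w^4{:})|\le24N^{2\alpha}K_w^4\varepsilon^4\to0 .
$$
The sequence $U_N$ lies in the fourth chaos, and is bounded there by (C.1). It therefore converges weakly to zero in the conditional $L^2$ space.

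Reweight the joint law by a density proportional to $(1+\sup_N\mathrm E_*U_N^2)^{-1}$. The new law is equivalent to the old one, and the conditional laws given the environment are unchanged. By the conditional Cauchy–Schwarz inequality and dominated convergence, $U_N\to0$ weakly in $L^2$ of the new law.

*Step 4: a separating event.* Take two models with strengths $\lambda\ne\lambda'$, and reweight each as in Step 3. Pass to a deterministic subsequence along which the $o_P(1)$ term of (C.1) tends to zero almost surely in both models.

Apply Mazur's lemma in the direct sum of the two $L^2$ spaces. It gives deterministic finite convex combinations $\sum_{N\ge j}c_{j,N}U_N$, supported on this subsequence, that tend to zero in both spaces. After passing to a subsequence of $j$, they tend to zero almost surely in both models.

By (C.1), the statistics $\sum_Nc_{j,N}T_N$ converge almost surely to $3\kappa\lambda^2$ in the first model and to $3\kappa\lambda'^2$ in the second. They depend only on the field, so the two annealed laws are mutually singular. For $n$ fields, apply these statistics to the first one. ∎
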